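# A sharp Liouville theorem without symmetry for $-\Delta u+A|x|^{-\alpha}u=|u|^{p-2}u$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badiale, Guida and Rolando, and then Catrina, proved that this equation has no positive *radial* solution of finite energy in two ranges of exponents that the Pohozaev identity does not reach. Catrina asked whether nonradial solutions exist there. We show that these ranges contain no nontrivial classical solution of finite energy, whatever its symmetry or sign. This completes the existence diagram. For positive solutions we also remove the energy assumption at one of the two ends of $\mathbb R^N\setminus\{0\}$: a nontrivial solution with finite Dirichlet integral at the other end must change sign in every sufficiently remote thin shell. The main tool is an upper bound for the Hamiltonian of a nonnegative supersolution on a cylinder, valid for every $p>2$.

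## 1. Introduction

Let $N\ge3$, $A>0$, $\alpha>0$ and $p>2$. We study

$$-\Delta u+\frac{A}{|x|^\alpha}u=|u|^{p-2}u\qquad\text{in }\mathbb R^N\setminus\{0\}.\tag{1.1}$$

As in [1], solutions are classical, that is, real functions in $C^2(\mathbb R^N\setminus\{0\})$. The energy space is $H^1_\alpha=D^{1,2}(\mathbb R^N)\cap L^2(\mathbb R^N,|x|^{-\alpha}dx)$. Put

$$2^*=\frac{2N}{N-2},\qquad 2_\alpha=\frac{2N}{N-\alpha},\qquad 2^*_\alpha=2\,\frac{2N-2+\alpha}{2N-2-\alpha}\quad(\alpha<2N-2),$$

with $2_\alpha=\infty$ if $\alpha\ge N$.

### Known results

**Existence.** Let $\mathcal E$ consist of the pair $(2,2^*)$ and all pairs $(\alpha,p)$ satisfying one of the following:

- $0<\alpha<2$ and $2^*_\alpha<p<2^*$;
- $2<\alpha<2N-2$ and $2^*<p<2^*_\alpha$;
- $\alpha\ge 2N-2$ and $p>2^*$.

For $(\alpha,p)\in\mathcal E$ there is a positive radial solution in $H^1_\alpha\cap L^p$. This is due to Terracini [13] for $(2,2^*)$ and to Su, Wang and Willem [11, 12] otherwise, after partial results in [5, 2]. See [1, Remark 1] for regularity and positivity.

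**Nonexistence without symmetry.** Pohozaev identities exclude positive solutions in $H^1_\alpha\cap L^p$ when $(\alpha,p)\neq(2,2^*)$ and $p$ is not strictly between $2_\alpha$ and $2^*$. This is due to Terracini [13], Conti, Crotti and Pardo [5], and Badiale and Rolando [2].

**Radial nonexistence.** Two ranges remain:

$$0<\alpha<2,\quad 2_\alpha<p\le 2^*_\alpha;\qquad\qquad 2<\alpha<2N-2,\quad 2^*_\alpha\le p<2_\alpha.\tag{1.2}$$

The main theorem of Badiale, Guida and Rolando [1] excludes positive radial solutions in $H^1_\alpha\cap L^p$ in the first range. Catrina [4] did the same in the second. He asked "whether one can find non-radial solutions in the case when radial solutions do not exist" (quoted in [10], which also surveys these results). To our knowledge this question has remained open.

### New results

We work in the following two cases, which contain (1.2). Each comes with a distinguished end $\Omega$ of $\mathbb R^N\setminus\{0\}$.

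- **(I)** $0<\alpha<2$, $\;2<p\le2^*_\alpha$, and $\Omega=\{0<|x|<1\}$.
- **(II)** $2<\alpha<2N-2$, $\;p\ge 2^*_\alpha$, and $\Omega=\{|x|>1\}$.

Set
$$\tau=\frac{2N-(N-2)p}{p+2}.$$
This number is positive in case (I) and negative in case (II).

**Theorem 1.** *Assume (I) or (II). Let $u\not\equiv0$ solve (1.1), with $\nabla u\in L^2(\Omega)$. Then there is $c>0$ such that the following hold for all sufficiently large $R$ in case (I), and for all sufficiently small $R>0$ in case (II).*

*(a)* $\displaystyle\int_{|x|=R}\big(|\partial_r u|^2+|u|^p\big)\,dS\ge cR^{\tau-1}$.

*(b) The function $u$ takes both positive and negative values in the shell $\big||x|-R\big|<R^{1-2\tau/3}$.*

No symmetry is assumed. There is no growth or integrability condition at infinity in case (I), or at the origin in case (II). Part (b) immediately gives a Liouville theorem.

**Corollary 2.** *In cases (I) and (II), every nonnegative solution of (1.1) with $\nabla u\in L^2(\Omega)$ is identically zero.*

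This contains the radial nonexistence theorems above, including the endpoint $p=2^*_\alpha$. It answers Catrina's question in the negative for classical solutions. Part (a) also excludes sign-changing solutions of finite energy, and so completes the existence diagram.

**Corollary 3.** *For $N\geq 3$, $A,\alpha>0$ and $p>2$, equation (1.1) has a nontrivial solution in $H^1_\alpha$, of any sign and symmetry, if and only if $(\alpha,p)\in\mathcal E$.*

The proof also applies to weighted nonlinearities and to nondecaying potentials.

**Corollary 4.** *Let $N\geq3$, $A>0$, $p>2$, $6-2N\le\alpha<2$ and $\sigma\ge\frac14(2N-2-\alpha)(p-2)-\alpha$. Let $u$ solve*
$$-\Delta u+A|x|^{-\alpha}u=|x|^\sigma|u|^{p-2}u\quad\text{in }\mathbb R^N\setminus\{0\},$$
*with $\nabla u\in L^2(\{0<|x|<1\})$. If $u\ge0$ outside some ball, then $u\equiv0$.*

For example, $-\Delta u+u=|x|^\sigma u^{p-1}$ has no positive entire solution when $\sigma\ge (N-1)(p-2)/2$. See Ding and Ni [6] and Li [8] for the radial theory of this equation.

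The threshold $2^*_\alpha$ in Theorem 1 is sharp by [11, 12]. In Section 5 we show that the exponent in (a) is optimal and that the hypothesis on $\Omega$ cannot be dropped. We do not claim that the width in (b) is optimal.

In case (I) we have $p<2^*$, so weak $H^1_{\rm loc}$ solutions are classical away from the origin and are covered. In case (II) we do not consider weak solutions with singularities away from the origin.

### Method

We pass to the cylinder $\mathbb R\times\mathbb S^{N-1}$ and use a weighted Pohozaev function $E$ of Pucci–Serrin type [9]. A radial identity of this kind is used in [1]. In our identity the angular derivatives have a favourable sign, so $E$ is nondecreasing for all solutions. This gives (a).

For (b) we need an upper bound on $E$ wherever the solution has one sign. Proposition 5 supplies it without pointwise a priori estimates. This matters because case (II) is Sobolev supercritical. The quantity it bounds is a cross-sectional Hamiltonian of the kind studied by Gui [7]. The running minimum in its proof was suggested by Brock's continuous Steiner symmetrization [3]. No result of [3] or [7] is used.

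**Notation.** We write $S=\mathbb S^{N-1}$. For functions on a cylinder, $\nabla$ and $\Delta$ act only on the variable $\theta\in S$.

## 2. A Hamiltonian inequality for nonnegative supersolutions

**Proposition 5.** *Let $p>2$, $L>0$ and $q,k\ge0$. Suppose that $v\in C^2([-L,L]\times S)$ satisfies*
$$v\ge0,\qquad -v_{ss}-\Delta v+qv\ge kv^{p-1}.$$
*Then*
$$\int_S\Big(\frac12v_s^2-\frac12|\nabla v|^2-\frac q2v^2+\frac kpv^p\Big)(0,\theta)\,d\theta\le\frac{C_p}{L^2}\int_Sv(0,\theta)^2\,d\theta,\tag{2.1}$$
*where $C_p$ depends only on $p$.*

*Proof.* Put $f(w)=kw^{p-1}-qw$. Let $e[v]$ denote the expression in brackets in (2.1), let $G_0$ be the left side of (2.1), and let $M_0=\int_Sv(0,\cdot)^2$. Define

$$m(h,\theta)=\min_{|s|\le h}v(s,\theta),\qquad 0\le h\le L.$$

The function $m$ is Lipschitz and nonincreasing in $h$, and $0\le m\le v(0,\cdot)$.

**Step 1: $m$ is a supersolution.** Fix $\ell\in(0,L]$. For $\ell/2<h<\ell$ we have $[0,h]\subset[h-\ell,h]\subset[-h,h]$. Hence on $(\ell/2,\ell)\times S$,

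$$m(h,\theta)=\min_{\pm}\ \min_{0\le t\le \ell}v\big(\pm(h-t),\theta\big).\tag{2.2}$$

Each function $w(h,\theta)=v(\pm(h-t),\theta)$ satisfies $w_{hh}+\Delta w+f(w)\le0$.

The minimum of two Lipschitz weak supersolutions $w_1,w_2$ is again one. To see this standard fact, test the two inequalities with $\psi\chi(w_2-w_1)$ and $\psi(1-\chi(w_2-w_1))$, where $\psi\geq 0$ and $\chi$ is a nondecreasing approximation of the Heaviside function. Then add, discard the term containing $\chi'$, and pass to the limit.

By uniform continuity, (2.2) is a uniform limit of minima over finite sets. So $m_{hh}+\Delta m+f(m)\le0$ in distributions on $(\ell/2,\ell)\times S$. These sets cover $(0,L)\times S$. Therefore

$$\iint\big(m_h\psi_h+\nabla m\cdot\nabla\psi+qm\psi\big)\ge k\iint m^{p-1}\psi\tag{2.3}$$

for every Lipschitz $\psi\ge0$ with compact support in $(0,L)\times S$.

**Step 2: the Hamiltonian of $m$ is at least $G_0$.** For almost every $h$ put
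$$G(h)=\int_Se[m](h,\theta)\,d\theta,$$
where $h$ takes the place of $s$ in the definition of $e$.

Let $m^\rho$ be obtained from $m$ by convolution in $h$ with a nonnegative mollifier of width $\rho$, followed by the heat operator $e^{\rho\Delta}$ of $S$. This smoothing preserves positivity and commutes with $\partial_h$ and $\Delta$. On compact subsets of $(0,L)\times S$ and for small $\rho$, we thus have
$$-\|m_h\|_\infty\le m^\rho_h\le0,\qquad m^\rho_{hh}+\Delta m^\rho+(f(m))^\rho\le0.$$
It follows that
$$\frac{d}{dh}\int_Se[m^\rho]=\int_Sm^\rho_h\big(m^\rho_{hh}+\Delta m^\rho+f(m^\rho)\big)\ge\int_Sm_h^\rho\big(f(m^\rho)-(f(m))^\rho\big).$$
As $\rho\to0$, the right side tends to zero locally uniformly. Also $m^\rho\to m$ locally uniformly and in $H^1_{\rm loc}$. Hence $G'\ge0$ in distributions, and $G$ agrees almost everywhere with a nondecreasing function.

Let $(h,\theta)$ be a point where $m$ is differentiable. One of the functions in (2.2) touches $m$ from above there, so the two have the same value and the same first derivatives. Thus $e[m](h,\theta)=e[v](s,\theta)$ for some $|s|\le h$. Since $e[v]$ is uniformly continuous, $G(h)\to G_0$ as $h\to0$ outside a null set. We conclude that

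$$G(h)\ge G_0\quad\text{for almost every }h\in(0,L).\tag{2.4}$$

**Step 3: a test function.** Put
$$\beta=\frac12+\frac1p<1,\qquad B(\phi_1,\phi_2)=\int_S(\nabla\phi_1\cdot\nabla\phi_2+q\phi_1\phi_2),$$
and $Z(h)=B(m(h,\cdot),m(h,\cdot))$. The function $Z$ is nonnegative and bounded.

Fix $a\in(0,L)$ and $0\le\zeta\in C_c^\infty(a,L)$ with $\int\zeta=1$. For $h>a$ let
$$\varphi(h,\theta)=\beta\, m(a,\theta)-\tfrac12m(h,\theta).$$
Since $m$ is nonincreasing in $h$, we have $m/p\le\varphi\le v(0,\cdot)$. Moreover $m_h\varphi=-(\varphi^2)_h$. Taking $\psi=\zeta\varphi$ in (2.3) therefore gives

$$\int\zeta\Big[\frac12\int_Sm_h^2+\frac12Z+\frac kp\int_Sm^p\Big]dh\le\beta\int\zeta\,B\big(m(h,\cdot),m(a,\cdot)\big)\,dh+\iint\zeta''\varphi^2 .$$

The bracket equals $G+Z$. Also $\beta B(m(h,\cdot),m(a,\cdot))\le\frac12Z(h)+\frac12\beta^2Z(a)$. With (2.4) we obtain

$$G_0+\frac12\int\zeta Z\,dh\le\frac{\beta^2}2Z(a)+M_0\|\zeta''\|_{L^1}.\tag{2.5}$$

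**Step 4: iteration.** For $j\ge0$ let $I_j=(L\beta^{(j+1)/2},L\beta^{j/2})$. Choose $0\le\zeta_j\in C_c^\infty(I_j)$ with
$$\int\zeta_j=1,\qquad \|\zeta_j''\|_{L^1}\le CL^{-2}\beta^{-j},$$
where $C$ depends only on $p$. The numbers $z_j=\frac12\int\zeta_jZ$ are nonnegative and bounded.

Apply (2.5) with $\zeta=\zeta_j$ and $a\in I_{j+1}$, and average in $a$ against $\zeta_{j+1}$. This gives
$$G_0+z_j\le\beta^2z_{j+1}+CL^{-2}\beta^{-j}M_0 .$$
Multiply by $\beta^{2j}$ and sum over $j\geq 0$. The terms in $z_j$ telescope, and
$$\frac{G_0}{1-\beta^2}+z_0\le\frac{CL^{-2}M_0}{1-\beta}.$$
Since $z_0\ge0$, this proves (2.1). ∎

## 3. The equation on the cylinder

Let $v\in C^2(\mathbb R\times S)$ solve

$$v_{ss}+\Delta v-Q(s)v+e^{\delta s}|v|^{p-2}v=0,\qquad Q(s)=\nu^2+Ae^{2\omega s},\tag{3.1}$$

where $\nu,A>0$, $p>2$, $\omega\ge0$ and $\delta\in\mathbb R$. Define the following functions of $s$:
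$$X=\int_Sv_s^2,\qquad Y=\int_S|\nabla v|^2,\qquad M=\int_Sv^2,\qquad P=e^{\delta s}\int_S|v|^p,$$
$$\mathcal H=\tfrac12(X-Y-QM)+\tfrac1pP .$$
Multiplying (3.1) by $v_s$ and by $v$, and integrating over $S$, we get

$$\mathcal H'=-\omega Ae^{2\omega s}M+\frac\delta pP,\tag{3.2}$$

$$\tfrac12M''=X+Y+QM-P.\tag{3.3}$$

For $\lambda>0$ set $b_\lambda=\nu^2-\lambda^2/4$ and
$$E_\lambda=e^{-\lambda s}\Big(\mathcal H+\frac\lambda4M'+\frac{\lambda^2}4M\Big).$$
Then $e^{\lambda s}E_\lambda'=\mathcal H'-\lambda\mathcal H+\frac\lambda4M''-\frac{\lambda^3}4M$. Substituting (3.2) and (3.3), the terms in $X$ cancel and we obtain

$$e^{\lambda s}E_\lambda'=\lambda Y+\lambda b_\lambda M+(\lambda-\omega)Ae^{2\omega s}M+\frac1p\Big(\delta-\frac{p+2}2\lambda\Big)P.\tag{3.4}$$

For the rest of this section we fix a number $\gamma$ and assume

$$0<\omega\le\gamma\le2\nu,\qquad \delta\ge\frac{p+2}2\gamma,\tag{3.5}$$

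$$v\not\equiv0,\qquad X+Y+M\in L^1(-\infty,0).\tag{3.6}$$

By (3.5), all terms on the right of (3.4) are nonnegative for $\lambda\in[\omega,\gamma]$. Write $E=E_\gamma$, $b=b_\gamma\geq 0$ and $W=\int_S(v_s+\frac\gamma2v)^2$. The definition of $E$ can be rewritten in two ways:

$$e^{\gamma s}E=\mathcal H+\frac\gamma2\int_Sv\Big(v_s+\frac\gamma2v\Big),\tag{3.7}$$

$$e^{\gamma s}E=\frac12W-\frac12Y-\frac12\big(b+Ae^{2\omega s}\big)M+\frac1pP.\tag{3.8}$$

**Lemma 6.** *We have $E\ge0$ on $\mathbb R$. Moreover there are $s_0\ge0$ and $E_*>0$ such that $E\ge E_*$ on $[s_0,\infty)$.*

*Proof.* Since $|M'|\le X+M\in L^1(-\infty,0)$, the function $M'$ is bounded along a sequence tending to $-\infty$. Integrating (3.3) from these points to $0$ gives $P\in L^1(-\infty,0)$. Hence $\mathcal H$ and $\mathcal H'$ are integrable on $(-\infty,0)$, and $\mathcal H(s)\to0$ as $s\to-\infty$. By (3.2),

$$\mathcal H(s)\ge-\omega A\int_{-\infty}^se^{2\omega t}M(t)\,dt.\tag{3.9}$$

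Since $M\ge0$ is integrable on $(-\infty,0)$, it cannot be strictly decreasing on a half-line $(-\infty,s_1]$. So there are $s_n\to-\infty$ with $M'(s_n)\ge0$.

Let $\gamma_j=\min\{j\omega,\gamma\}$. Suppose that

$$\gamma_j<\gamma\quad\text{and}\quad e^{-\gamma_js}M\in L^1(-\infty,0).\tag{3.10}$$

This holds for $j=0$. By (3.9), $\mathcal H(s)\ge-Ce^{(2\omega+\gamma_j)s}$ for $s\le0$. Put $\lambda=\gamma_{j+1}$, so that $\lambda\in[\omega,\gamma]$ and $\lambda\le\gamma_j+\omega$. For large $n$,
$$E_\lambda(s_n)\ge e^{-\lambda s_n}\mathcal H(s_n)\ge-Ce^{\omega s_n}\longrightarrow0 .$$
As $E_\lambda$ is nondecreasing, $E_\lambda\ge0$ on $\mathbb R$. If $\lambda<\gamma$, then $b_\lambda>0$, and (3.4) gives
$$\lambda b_\lambda\int_{-\infty}^0e^{-\lambda s}M\,ds\le E_\lambda(0).$$
Thus (3.10) holds for $j+1$. After finitely many steps $\lambda=\gamma$, so $E\ge0$.

Since $E$ is nondecreasing, it remains to exclude $E\equiv0$. In that case (3.4) gives $Y\equiv0$ and $bM\equiv0$. Then (3.8) gives $W\le Ae^{2\omega s}M$. The function $D=e^{\gamma s}M$ therefore satisfies
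$$|D'|\le2e^{\gamma s}\sqrt{MW}\le2\sqrt A\,e^{\omega s}D .$$
By Gronwall's inequality, $D(s)\le D(t)\exp(2\sqrt Ae^{\omega s}/\omega)$ for $t<s$. But $\liminf_{t\to-\infty}D(t)=0$. Hence $v\equiv0$, contrary to (3.6). ∎

Now define
$$T=1+E+\gamma e^{-\gamma s}Y.$$
By Lemma 6 and (3.4),

$$1\le T\le1+E+E'.\tag{3.11}$$

In the rest of this section, $C$ and $c$ denote positive constants depending only on $N,p,\nu,A,\omega,\delta,\gamma$.

**Lemma 7.** *For $s\ge0$,*
$$W+P+QM\le Ce^{\gamma s}T,\qquad M\le Ce^{-\gamma s}T^{2/p}.$$

*Proof.* Let $\Pi=e^{-\gamma s}P$. By Hölder's inequality and $p\gamma/2-\delta\le-\gamma$,
$$e^{\gamma s}M\le C\big(e^{(p\gamma/2-\delta)s}P\big)^{2/p}\le C\,\Pi^{2/p}.$$
Also $b+Ae^{2\omega s}\le Q\le Ce^{2\gamma s}$. So (3.8) gives
$$\tfrac12e^{-\gamma s}W+\tfrac1p\Pi\le CT+C\,\Pi^{2/p}.$$
Since $2/p<1$ and $T\ge1$, Young's inequality yields $e^{-\gamma s}W+\Pi\le CT$. The bounds on $M$ and $QM$ follow. ∎

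**Proposition 8.** *Assume (3.5) and (3.6). For all sufficiently large $a$, the function $v$ takes both signs on $\{|s-a|\le\frac12e^{-2\gamma a/3}\}\times S$.*

*Proof.* Let $a\ge s_0+1$ and $d=\frac14e^{-2\gamma a/3}$. Suppose that $v$ does not take both signs on $[a-2d,a+2d]\times S$. Replacing $v$ by $-v$ if necessary, assume $v\ge0$ there.

Fix $s\in[a-d,a+d]$ and $0<L\le d$. On $[s-L,s+L]\times S$ we may apply Proposition 5, translated by $s$, with $q=e^{2\omega L}Q(s)$ and $k=e^{\delta(s-L)}$. At the point $s$ this gives
$$\tfrac12\big(X-Y-e^{2\omega L}QM\big)+\tfrac1pe^{-\delta L}P\le C_pL^{-2}M.$$
Since $L\le1$, it follows that
$$\mathcal H\le CL(QM+P)+CL^{-2}M .$$
The integral in (3.7) is at most $\sqrt{MW}\le LW+L^{-2}M$. By Lemma 7,
$$E\le CLT+CL^{-2}e^{-2\gamma s}T^{2/p}.$$

Let $\eta=(p-2)/(3p)\in(0,\frac13)$, so that $2/p=1-3\eta$. Choose $L=d\,T(s)^{-\eta}\le d$. Since $e^{-2\gamma s}\le Cd^3$, we obtain
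$$E\le Cd\,T^{1-\eta}\qquad\text{on }[a-d,a+d].$$
Put $\mu=\eta/(1-\eta)>0$. By (3.11),
$$1+E+E'\ge c\,d^{-1-\mu}E^{1+\mu}\qquad\text{on }[a-d,a+d].$$
On this interval $E\ge E_*$, so $1+E\le(E_*^{-1-\mu}+E_*^{-\mu})E^{1+\mu}$. For large $a$, that is, for small $d$, we deduce
$$E'\ge\tfrac c2\,d^{-1-\mu}E^{1+\mu}.$$
Divide by $E^{1+\mu}$ and integrate over $[a-d,a+d]$. This gives $\mu^{-1}E_*^{-\mu}\ge c\,d^{-\mu}$, which is false for all sufficiently large $a$. ∎

## 4. Proofs of the main results

Let $\varepsilon=1$ if $\alpha\le2$ and $\varepsilon=-1$ if $\alpha>2$. Put

$$\nu=\frac{N-2}2,\qquad u(r\theta)=r^{-\nu}v(s,\theta),\qquad s=\varepsilon\log r .$$

Then (1.1) becomes (3.1) with
$$\omega=\varepsilon\,\frac{2-\alpha}2,\qquad\delta=\varepsilon(N-p\nu).$$
In cases (I) and (II), the end $\Omega$ corresponds to $s<0$. Let $g=v_s-\varepsilon\nu v$. For $R=e^{\varepsilon s}$ we have

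$$R\int_{|x|=R}|\partial_ru|^2=\int_Sg^2,\qquad R\int_{|x|=R}|\nabla u|^2=\int_Sg^2+Y,\qquad R\int_{|x|=R}|u|^p=P.\tag{4.1}$$

**Lemma 9.** *In cases (I) and (II), $\nabla u\in L^2(\Omega)$ implies $X+Y+M\in L^1(-\infty,0)$.*

*Proof.* By (4.1), $Y\in L^1(-\infty,0)$ and $g\in L^2((-\infty,0)\times S)$. It therefore suffices to show that $v\in L^2((-\infty,0)\times S)$. We regard $v$ and $g$ as functions of $s$ with values in $L^2(S)$.

If $\varepsilon=1$, then
$$v(s)=e^{\nu s}v(0)-\int_s^0e^{\nu(s-t)}g(t)\,dt,$$
and Young's convolution inequality gives the claim.

If $\varepsilon=-1$, then $(e^{\nu s}v)_s=e^{\nu s}g$ is integrable on $(-\infty,0)$. So $e^{\nu s}v(s)$ has a limit $\phi\in L^2(S)$ as $s\to-\infty$, and
$$v(s)=e^{-\nu s}\phi+\int_{-\infty}^se^{-\nu(s-t)}g(t)\,dt .$$
By Young's inequality it is enough to show that $\phi=0$.

We have $M=O(e^{-2\nu s})$ and $X\le2\int_Sg^2+2\nu^2M$. Fix $0\le\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$. Multiply (3.3) by $\zeta(\cdot-s)$, integrate, and move both derivatives from $M$ to $\zeta$. This gives
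$$\int\zeta(t-s)P(t)\,dt=O(e^{-(N-2)s})\qquad\text{as }s\to-\infty .$$
If $\phi\ne0$, Hölder's inequality gives, for all sufficiently negative $s$,
$$P\ge ce^{\delta s}M^{p/2}\ge c'e^{(\delta-p\nu)s}=c'e^{-Ns}$$
with $c'>0$. The last two estimates are incompatible, so $\phi=0$. ∎

**Proof of Theorem 1.** Take
$$\gamma=\frac{2\delta}{p+2}=\varepsilon\tau .$$
We check (3.5). We have $\omega>0$, and in both cases
$$\gamma-\omega=\varepsilon\,\frac{(2N-2-\alpha)(2^*_\alpha-p)}{2(p+2)}\ge0 .$$
Moreover $\gamma<2\nu=N-2$. In case (I) this is equivalent to $N<(N-2)(p+1)$, which holds because $p>2$ and $N\ge3$. In case (II) it reads $(N-2)p-2N<(N-2)(p+2)$, which is clear.

Condition (3.6) holds by Lemma 9. Note also that $e^{\gamma s}=R^\tau$ when $R=e^{\varepsilon s}$.

(a) We have $\frac12W\le\int_Sg^2+(\nu+\gamma/2)^2M$. For large $s$, $(\nu+\gamma/2)^2\le\frac12Ae^{2\omega s}$. Then Lemma 6 and (3.8) give
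$$E_*e^{\gamma s}\le\int_Sg^2+\frac1pP.$$
By (4.1), this proves (a).

(b) Apply Proposition 8 with $a=\varepsilon\log R$. It shows that $u$ takes both signs on the set where $|\log(|x|/R)|\le y$, with $y=\frac12R^{-2\tau/3}\le\frac12$. On this set $\big||x|/R-1\big|\le e^y-1<2y$. This proves (b). ∎

**Proof of Corollary 3.** Existence for $(\alpha,p)\in\mathcal E$ is the result of [13, 11, 12] stated in the introduction.

Conversely, let $u\in H^1_\alpha$ be a solution, with $(\alpha,p)\notin\mathcal E$. By Hardy's inequality and (4.1), $X+Y+QM\in L^1(\mathbb R)$. In particular $M'\in L^1(\mathbb R)$. Integrating (3.3) between points tending to $\pm\infty$ at which $M'$ stays bounded, we get $P\in L^1(\mathbb R)$. Thus $u\in L^p(\mathbb R^N)$ and $\mathcal H\in L^1(\mathbb R)$.

Suppose that (I) or (II) holds. The function $R^{\tau-1}$ is not integrable at infinity in case (I), and not integrable at zero in case (II). So Theorem 1(a) forces $u\equiv0$.

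For all other pairs outside $\mathcal E$, either $\omega>0$ and $\delta\le0$, or $\omega=0$ and $\delta\ne0$. Here the classical Pohozaev argument applies. By (3.2), $\mathcal H$ is monotone. Being integrable on $\mathbb R$, it vanishes identically. Then (3.2) gives $v\equiv0$. ∎

**Proof of Corollary 4.** The same change of variables, with $\varepsilon=1$, gives (3.1) with $\omega=(2-\alpha)/2$ and $\delta=N+\sigma-p\nu$. The hypotheses on $\alpha$ and $\sigma$ say exactly that $0<\omega\le2\nu$ and $\delta\ge(p+2)\omega/2$. So (3.5) holds with $\gamma=\omega$.

The case $\varepsilon=1$ of Lemma 9 did not use the equation, so (3.6) holds if $u\not\equiv0$. Proposition 8 then shows that $u$ takes negative values outside every ball. ∎

## 5. Sharpness

**Proposition 10.** *Assume (I) or (II).*

*(i) There is a radial solution $u\not\equiv0$ of (1.1) with $\nabla u\in L^2(\Omega)$ for which the integral in Theorem 1(a) is $O(R^{\tau-1})$ as $R^\tau\to\infty$.*

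*(ii) Equation (1.1) has a positive radial solution. Hence the hypothesis $\nabla u\in L^2(\Omega)$ cannot be removed from Theorem 1 or Corollary 2.*

*Proof.* We keep $\gamma=2\delta/(p+2)$, so that $b>0$. Radial solutions correspond to solutions of
$$v''=Qv-e^{\delta s}|v|^{p-2}v.$$
Every local solution extends to $\mathbb R$, because $F=\frac12v'^2+\frac12v^2+\frac1pe^{\delta s}|v|^p$ satisfies $|F'|\le(1+Q+\delta)F$.

(i) Consider the integral equation
$$v(s)=e^{\nu s}+\frac1\nu\int_{-\infty}^s\sinh\big(\nu(s-t)\big)\big(Ae^{2\omega t}v-e^{\delta t}|v|^{p-2}v\big)\,dt$$
on $(-\infty,s_1]$. Since $\omega,\delta>0$, for sufficiently negative $s_1$ the right side is a contraction of the ball $\sup e^{-\nu s}|v|\le2$. The fixed point is a nontrivial solution with $v,v'=O(e^{\nu s})$. So $\nabla u\in L^2(\Omega)$.

For this solution $Y=0$ and $T=1+E$. By (3.4) and Lemma 7, for $s\ge0$,
$$E'\le C\big(e^{-2\gamma s}+(\gamma-\omega)e^{-2(\gamma-\omega)s}\big)(1+E).$$
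The coefficient is integrable on $(0,\infty)$, also when $\gamma=\omega$. Hence $E$ is bounded there. Lemma 7 now gives $\int_Sg^2+P=O(e^{\gamma s})$, and (4.1) proves the claim.

(ii) Put $w=e^{\omega s/2}v$ and $t=\sqrt Ae^{\omega s}/\omega$. The equation becomes
$$w_{tt}-w=c_1t^{-2}w-c_2t^\kappa|w|^{p-2}w=:\Phi(t,w),$$
with constants $c_1,c_2>0$ and $\kappa\ge0$. For large $t_1$, the map
$$w\mapsto e^{-t}+\int_t^\infty\sinh(\xi-t)\,\Phi(\xi,w(\xi))\,d\xi$$
is a contraction of the ball $\sup_{t\ge t_1}e^t|w|\le2$. Its fixed point satisfies $w\sim e^{-t}$ and $w_t=O(e^{-t})$.

The corresponding $v$ is positive for large $s$, and $v,v'$ decay faster than every exponential in $s$. Hence $E(s)\to0$ as $s\to+\infty$. Identities (3.4) and (3.8) do not require (3.6). By (3.4), $E$ is nondecreasing, and it is strictly increasing for large $s$. So $E<0$ on $\mathbb R$. At a zero of $v$, (3.8) would give $E\ge0$. Therefore $v>0$ on $\mathbb R$. ∎
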